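\documentclass[prd,preprint,nofootinbib,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[linktoc=all]{hyperref}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{An Effective Field Theory for Interacting Cosmic Strings to All Orders in the Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We construct the effective field theory (EFT) of $N$ nearly parallel cosmic strings through fourth order in their relative velocity and bending, with every coefficient exact in the dimensionless tensions $GT_i$. Previous effective actions for flexible, interacting strings stop at first order in Newton's constant $G$. We find that the entire two-derivative interaction can be absorbed into a choice of coordinates, in which the strings are free. Local forces and gravitational radiation both appear at fourth order. We reduce the action at this order to one convergent integral, which we evaluate in closed form for a binary, and one nonlocal term. The latter gives a monopole formula for the radiated energy. The tension does not run, but the quartic couplings do, and we obtain their classical renormalization group flow to all orders in $GT_i$. As an application, we find that an equal-tension binary bound by helical wiggles expands as it radiates.
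\end{abstract}
\maketitle

\tableofcontents
\newpage

\section{Introduction}

Gravitational wave astronomy \cite{LIGO} relies on an accurate analytic description of the two-body problem. For slowly moving compact objects this is supplied by the post-Newtonian expansion \cite{Blanchet}, which can be organized as an effective field theory (EFT) \cite{GR}. Each order in the velocity then contains finitely many powers of $G$, because the virial theorem ties the two together. Cosmic strings behave differently. Straight parallel strings at rest exert no force on each other, however large their tension $T$. Slow motion is therefore compatible with strong gravity, and each order in the velocity is a nontrivial function of $GT$.

An EFT for binary strings was proposed by Carrillo Gonzalez, Liang and Trodden \cite{CLT}. For two strings extended along $\sigma$, with transverse separation $X(t,\sigma)$, they obtained the interaction
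\begin{equation}
\Lag_{\rm int}=-4GT_1T_2\log\left(\frac{|X|}{r_{\rm IR}}\right)\left(|\partial_tX|^2-|\partial_\sigma X|^2\right)\ ,
\label{eq:CLT}
\end{equation}
which is of first order in $G$ and second order in derivatives. At first order in $G$ much more is available, including the action at arbitrary velocity \cite{BD}, the radiation from long strings \cite{Sak,Hind,SO}, and its backreaction \cite{RO,GBS}. Recent work on string effective actions has concentrated on the finite width of the core in flat space \cite{Width}. Results that are exact in $G$ concern special configurations: straight strings \cite{DJH,Letelier}, waves traveling in a single direction \cite{Garfinkle}, and linear perturbations of one string \cite{Nakamura}. None of these describes the collision of left- and right-moving wiggles, which is responsible for both the binding force and the radiation.

In this paper we compute the effective action for the relative motion of any number of strings through fourth order in derivatives, without expanding in $GT_i$. The main results are the action in Eqs.~\eqref{eq:L2} and \eqref{eq:L4}, its closed form for a binary in Eq.~\eqref{eq:binary}, and the radiation formula in Eq.~\eqref{eq:energy}. To our knowledge, neither the fourth-order action nor the radiation has been obtained before beyond first order in $G$. The calculation is possible because we expand around the exact static solution, on which the field equations reduce to problems in complex analysis.

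Our starting point owes much to the study of point particles in $2+1$ dimensions, which are equivalent to rigid parallel strings. The slow-motion problem there was treated to all orders in $G$ in \cite{BV,YMO}, and our gauge extends the instantaneous gauge of \cite{BCV}. Ciafaloni and Munier \cite{CM} found a $U(2)$ symmetry of the nonrelativistic three-body Hamiltonian and anticipated its extension to $U(N-1)$. The flat metric that underlies this symmetry is known in mathematics from the theory of Lauricella functions \cite{DM,Looijenga}. Our two-derivative action is the worldsheet version of these results. The new physics is at fourth order, where the propagating gravitons of $3+1$ dimensions enter.

Section \ref{sec:build} sets up the expansion and its power counting. In Section \ref{sec:eft} we integrate out the gravitational field, specialize to a binary, and compute the radiated energy. Section \ref{sec:rg} treats the classical renormalization group (RG) flow and the evolution of a bound orbit. Our conclusions on the radiation and on the running of the tension differ from those of \cite{CLT}, and we explain why at the relevant points. The appendices contain the integrals we need and an independent check at first order in $G$.

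\section{Setting up the EFT}
\label{sec:build}

\subsection{The background and the separation of scales}

We consider Einstein gravity, with signature $(-+++)$, coupled to $N\geq2$ Nambu-Goto strings,
\begin{equation}
S=\frac{1}{16\pi G}\int d^4x\sqrt{-g_{(4)}}\,R-\sum_{i=1}^NT_i\int d^2x\sqrt{-\gamma_i}\ .
\label{eq:S}
\end{equation}
A source of zero width needs a definition in the nonlinear theory \cite{GT}. We take string $i$ to be a conical singularity with deficit angle $2\pi\mu_i$, and we write
\begin{equation}
\mu_i=4GT_i>0\ ,\qquad M_j=\mu_1+\dots+\mu_j\ ,\qquad \mu=M_N\ ,\qquad \kappa=1-\mu\ .
\end{equation}
The only restriction on the tensions is $\kappa>0$, so that space opens into a cone at large distances.

Let $x^\alpha=(t,\sigma)$, and let $z$ be a complex transverse coordinate. Static strings at the points $z_i$ are described by the exact solution \cite{DJH,Letelier}
\begin{equation}
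ds^2=\eta_{\alpha\beta}dx^\alpha dx^\beta+|w'|^2|dz|^2\ ,\qquad w'=\kappa\prod_i(z-z_i)^{-\mu_i}\ ,
\label{eq:static}
\end{equation}
where a prime denotes $\partial_z$. We choose the origin so that $\sum_i\mu_iz_i=0$, and the integration constant so that $w=z^\kappa[1+O(z^{-2})]$ at infinity. Outside the strings the transverse space is a cone of total angle $2\pi\kappa$, with proper radius $r=|w|$.

We now let the $z_i$ depend on $x^\alpha$. We assume that the strings stay separated by distances of order $\ell$, and that their positions vary over times and lengths of order $\ell/v$, with $v\ll1$. The parameter $v$ thus counts both velocity and bending, and we expand in it at fixed $\mu_i$. Except in the examples, the wiggles are wave packets of finite length.

We work in the rest frame of the outer cone and allow no incoming radiation. At finite deficit angle, a common bending of all the strings is a gravitational wave on that cone \cite{Garfinkle,Nakamura}, so it is fixed by this boundary condition. The fields of the EFT are the $N-1$ relative positions.

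\subsection{Splitting the gravitational field}

We write the full metric as
\begin{equation}
ds^2=g_{\alpha\beta}dx^\alpha dx^\beta+e^{2\varphi}|w'|^2\,|dz-V_\alpha dx^\alpha|^2\ ,\qquad
g_{\alpha\beta}=(1+2\chi)\eta_{\alpha\beta}+\hat h_{\alpha\beta}\ ,
\label{eq:metric}
\end{equation}
with $\hat h_{\alpha\beta}$ traceless. The fields $\varphi$, $\chi$, $\hat h_{\alpha\beta}$ and $V_\alpha$ depend on all four coordinates and are continuous at the strings. We have used conformal coordinates for the metric $q_{ab}$ of the surfaces of constant $x^\alpha$, whose conformal class is labeled by the $z_i$. These surfaces meet the strings orthogonally,
\begin{equation}
V_\alpha(z_i)=\partial_\alpha z_i\ ,
\label{eq:bc}
\end{equation}
so that $g_{\alpha\beta}(z_i)$ is the induced metric on string $i$.

It is convenient to define
\begin{gather}
D_\alpha=\partial_\alpha+V_\alpha\partial_z+\bar V_\alpha\partial_{\bar z}\ ,\qquad [D_\alpha,D_\beta]=F^a_{\alpha\beta}\partial_a\ ,\nonumber\\
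\theta_\alpha=D_\alpha\log\sqrt q+\partial_zV_\alpha+\partial_{\bar z}\bar V_\alpha\ ,\qquad
L_{a\alpha\beta}=\tfrac12\partial_ag_{\alpha\beta}\ ,\qquad L_a=g^{\alpha\beta}L_{a\alpha\beta}\ .
\end{gather}
The standard $2+2$ decomposition of the Ricci scalar \cite{Yoon} then gives, up to total derivatives, $S=\int d^2x\,\Lag$ with
\begin{align}
16\pi G\,\Lag=\int d^2z\sqrt{-g}\sqrt q\,\Big[&R_q+\hat R+\tfrac12\theta_\alpha\theta^\alpha-2g^{\alpha\beta}\partial_z\bar V_\alpha\,\partial_{\bar z}V_\beta\nonumber\\
&+L_aL^a-L_{a\alpha\beta}L^{a\alpha\beta}-\tfrac14q_{ab}F^a_{\alpha\beta}F^{b\,\alpha\beta}\Big]\ .
\label{eq:22}
\end{align}
Here $\hat R$ is the scalar curvature of $g_{\alpha\beta}$ with $\partial_\alpha$ replaced by $D_\alpha$. The third and fourth terms come from the trace and the traceless part of the extrinsic curvature of the transverse surfaces. The intrinsic curvature of these surfaces is
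\begin{equation}
\sqrt q\,R_q=4\pi\sum_i\mu_i\delta^2(z-z_i)-2\nabla^2\varphi\ ,
\end{equation}
where $d^2z$ and $\nabla$ refer to the flat metric $|dz|^2$. The delta functions cancel the Nambu-Goto terms in Eq.~\eqref{eq:S} exactly, and both are omitted in Eq.~\eqref{eq:22}. The tensions now enter only through $w'$, which we will never expand.

\subsection{Power counting in the near and far zones}
\label{sec:count}

Potential gravitons live in the near zone, $r\sim\ell$, where $\partial_\alpha\sim v/\ell$ and transverse derivatives are of order $1/\ell$. Lorentz invariance along the strings implies
\begin{equation}
V_\alpha=V^{(1)}_\alpha+\delta V_\alpha\ ,\qquad V^{(1)}\sim v\ ,\qquad \varphi,\chi,\hat h\sim v^2\ ,\qquad \delta V\sim v^3\ .
\end{equation}
Here and below, orders in $v$ are understood up to logarithms.

Radiation gravitons live in the far zone, $r\sim\ell/v$, where all derivatives are of order $1/r$. We will find that the proper magnitude of $V^{(1)}$, measured relative to the outer cone, falls as $v\ell/r$. All perturbations of the cone are therefore $O(v^2)$ in the far zone. A term with $n$ of them contributes to $G\Lag$ at order $v^{2n}$, since the two derivatives compensate the transverse area.

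Outside its source, a field with angular dependence $e^{im\arg z}$ carries an extra factor $|z|^{-|m|}\propto r^{-|m|/\kappa}$. Its far-zone action is thus of order $v^{4+2|m|/\kappa}$, which is smaller than $v^6$ unless $m=0$. To obtain $\Lag$ with an error of order $v^6$, we need the near zone through $O(v^4)$, together with the quadratic action for axisymmetric perturbations of the cone. As usual, we may use the leading equations of motion in the $O(v^4)$ terms, since this amounts to a field redefinition.

\section{The EFT at Finite Tension}
\label{sec:eft}

\subsection{The two-derivative action}

At order $v^2$, only the third and fourth terms of Eq.~\eqref{eq:22} contribute, with $\varphi=0$ and $g_{\alpha\beta}=\eta_{\alpha\beta}$. Before extremizing them, we introduce suitable coordinates on the space of string positions.

Cut the plane along a simple path from $z_1$ through $z_2,\dots,z_N$ to $z_{N+1}=\infty$. Consider a function $W$ on the cut plane whose values $W^+$ and $W^-$ on the left and right banks of the arc from $z_j$ to $z_{j+1}$ are related by a rotation,
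\begin{equation}
W^--C_j=e^{-2\pi iM_j}\,(W^+-C_j)\ ,\qquad C_N=0\ .
\label{eq:mono}
\end{equation}
We associate with it the $N-1$ numbers
\begin{equation}
u_j[W]=W^+(z_{j+1})-C_j\ .
\end{equation}
These determine all the $C_j$ and $W^\pm(z_j)$ through linear relations with constant coefficients, given in Appendix \ref{app:int}. The function $w$ is of this type, and we set $u_j=u_j[w]$. These are curved-space Jacobi coordinates, which locate string $j+1$ relative to the apex of the cone generated by the first $j$ strings.

A second family obeying Eq.~\eqref{eq:mono} consists of the complex conjugates of the functions $f$ defined by
\begin{equation}
f'=\Pi(z)\prod_i(z-z_i)^{\mu_i-1}\ ,\qquad f(\infty)=0\ ,
\label{eq:f}
\end{equation}
where $\Pi$ is a polynomial of degree at most $N-2$. We show in Appendix \ref{app:int} that
\begin{equation}
\int d^2z\,|f'|^2=4\pi G\sum_{j=1}^{N-1}\Tr_j\,\big|u_j[\bar f]\big|^2\ ,\qquad
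\Tr_j=\frac{\sin\pi M_j\,\sin\pi\mu_{j+1}}{4\pi G\,\sin\pi M_{j+1}}\ .
\label{eq:area}
\end{equation}
The antilinear map $\Pi\mapsto u_j[\bar f]$ therefore has no kernel. It acts between spaces of dimension $N-1$, so it is invertible, and there is a unique pair of functions $f_\alpha$ with
\begin{equation}
u_j[\bar f_\alpha]=\partial_\alpha u_j\ .
\label{eq:falpha}
\end{equation}

We claim that the extremum of the $O(v^2)$ action is
\begin{equation}
V^{(1)}_\alpha=\frac{\bar f_\alpha-\partial_\alpha w}{w'}\ .
\label{eq:V1}
\end{equation}
By Eq.~\eqref{eq:falpha}, the constants $C_j$ cancel in the numerator. It then acquires the same phase as $w'$ across each cut, so $V^{(1)}_\alpha$ is single valued. Equation \eqref{eq:falpha} also gives $\bar f_\alpha(z_i)=\partial_\alpha[w(z_i)]$. Near a string we therefore have $V^{(1)}_\alpha=\partial_\alpha z_i+O(|z-z_i|^{2\mu_i})+O(|z-z_i|)$, as required by Eq.~\eqref{eq:bc}.

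Using $w$ as a local coordinate, the transverse part of the metric becomes $|dw-\bar f_\alpha dx^\alpha|^2$, and hence $\theta_\alpha=2\,{\rm Re}\,\partial_w\bar f_\alpha=0$. Since $|w'|^2\partial_z\bar V^{(1)}_\alpha=w'f'_\alpha$, the variation of the action is proportional to
\begin{equation}
{\rm Re}\int d^2z\;w'f'_\alpha\,\partial_{\bar z}\delta V^\alpha\ .
\label{eq:cross}
\end{equation}
The function $w'f_\alpha'$ is rational, has at most simple poles at the $z_i$, and falls as $z^{-2}$. The integral thus vanishes for every $\delta V$ that is zero at the strings and grows more slowly than $z$, which establishes the claim.

The $u_j$ are good local coordinates. Indeed, if a displacement leaves them unchanged, then $f_\alpha=0$ and Eq.~\eqref{eq:V1} is a bounded entire function, so the displacement is a common translation. Substituting Eq.~\eqref{eq:V1} in the action and using Eq.~\eqref{eq:area}, we find
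\begin{equation}
\Lag_2=-\frac{1}{8\pi G}\int d^2z\,\eta^{\alpha\beta}f'_\alpha\bar f'_\beta
=-\frac12\sum_{j=1}^{N-1}\Tr_j\,\partial_\alpha\bar u_j\,\partial^\alpha u_j\ .
\label{eq:L2}
\end{equation}
The $u_j$ are free fields, $\Box u_j=0$ with $\Box=\partial_\alpha\partial^\alpha$. For $G\to0$, the $\Tr_j$ become the usual reduced tensions.

\subsection{The action at fourth order}

The field $V^{(1)}$ sources the remaining components of the metric through the tensor $\rho_{\alpha\beta}=f'_\alpha\bar f'_\beta$. We decompose it into
\begin{equation}
s=\eta^{\alpha\beta}\rho_{\alpha\beta}\ ,\qquad \hat s_{\alpha\beta}={\rm Re}\,\rho_{\alpha\beta}-\tfrac12\eta_{\alpha\beta}s\ ,\qquad a={\rm Im}\,\rho_{01}\ ,
\end{equation}
and call the integrals of these densities over the plane $Q_s$, $Q_{\alpha\beta}$ and $Q_a$. With $\partial_\pm=\partial_t\pm\partial_\sigma$, let
\begin{equation}
\Op=\sum_j\Tr_j\,\partial_+\bar u_j\,\partial_-u_j\ ,\qquad \Theta_\pm=\sum_j\Tr_j\,|\partial_\pm u_j|^2\ .
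\end{equation}
Polarizing Eq.~\eqref{eq:area} gives $\int d^2z\,\rho_{\alpha\beta}=4\pi G\sum_j\Tr_j\partial_\alpha\bar u_j\partial_\beta u_j$, so that
\begin{equation}
Q_s+2iQ_a=-4\pi G\,\Op\ ,\qquad 2Q_{\alpha\beta}Q^{\alpha\beta}=(4\pi G)^2\,\Theta_+\Theta_-\ .
\label{eq:Q}
\end{equation}
Moreover, $Q_{\alpha\beta}$ is proportional to the stress tensor of Eq.~\eqref{eq:L2}, and is conserved.

We also need the field strength of $V^{(1)}$. In the $w$ coordinate it is $F^w_{01}=D_0\bar f_1-D_1\bar f_0$, where $D_\alpha=\partial_\alpha+\bar f_\alpha\partial_w+f_\alpha\partial_{\bar w}$. It follows that $\partial_wF^w_{01}=2ia/|w'|^2$. This is purely imaginary, so $F_{01}$ is a divergence-free vector field. Its most singular term near a string scales as $|z-z_i|^{3\mu_i-1}$, while a small circle has length of order $|z-z_i|^{1-\mu_i}$. Its flux and circulation around each string therefore vanish, and
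\begin{equation}
F^w_{01}=2i\,\partial_{\bar w}\psi\ ,\qquad \nabla^2\psi=4a\ ,
\label{eq:psi}
\end{equation}
for a real, single-valued function $\psi$.

On the outer cone, we write the axisymmetric part of the shift as $V^w_\alpha=(b_\alpha+ic_\alpha)/\bar w$, where $b_\alpha$ and $c_\alpha$ are real functions of $r$ and $x^\alpha$. To linear order,
\begin{equation}
\theta_\alpha=2\partial_\alpha\varphi+\frac{\partial_rb_\alpha}{r}\ ,\qquad F^w_{\alpha\beta}=\frac{b_{\alpha\beta}+ic_{\alpha\beta}}{\bar w}\ ,
\label{eq:theta}
\end{equation}
with $b_{\alpha\beta}=\partial_\alpha b_\beta-\partial_\beta b_\alpha$ and likewise for $c_{\alpha\beta}$. Since $f_\alpha\propto1/w$ at large distances, $V^{(1)}$ supplies the $r$-independent values $b^{(1)}_\alpha$ and $c^{(1)}_\alpha$ that these functions approach for $r\ll\ell/v$. The flux and circulation of Eq.~\eqref{eq:psi} around a large circle give
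\begin{equation}
b^{(1)}_{01}=0\ ,\qquad c^{(1)}_{01}=\frac{2Q_a}{\pi\kappa}\ .
\label{eq:bc1}
\end{equation}

We can now collect the terms of Eq.~\eqref{eq:22} that are $O(v^4)$ in either zone. Choosing a matching radius $\ell\ll R\ll\ell/v$, we have
\begin{align}
16\pi G\,\Lag_4={}&\int d^2z\left[4\nabla\chi\cdot\nabla\varphi+2(\nabla\chi)^2-\tfrac14\nabla\hat h_{\alpha\beta}\cdot\nabla\hat h^{\alpha\beta}-4\varphi s+2\hat h^{\alpha\beta}\hat s_{\alpha\beta}\right]\nonumber\\
&+2\pi\kappa\int_R^\infty r\,dr\left[\tfrac12\theta_\alpha\theta^\alpha+\theta_\alpha\big(2\partial^\alpha\chi-\partial_\beta\hat h^{\alpha\beta}\big)-\frac{(\partial_rb_\alpha)^2}{2r^2}-\frac{b_{\alpha\beta}b^{\alpha\beta}}{4r^2}\right]\nonumber\\
&+\frac12\int_{r<R}d^2z\,(\nabla\psi)^2-2\pi\kappa\int_R^\infty r\,dr\left[\frac{(\partial_rc_\alpha)^2}{2r^2}+\frac{c_{\alpha\beta}c^{\alpha\beta}}{4r^2}\right]\ .
\label{eq:func}
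\end{align}
In the first line, the first term comes from $R_q$ and the next two from $L_{a\alpha\beta}$. The sources come from expanding the factor $\sqrt{-g}\,g^{\alpha\beta}e^{2\varphi}$ that multiplies $\rho_{\alpha\beta}$.

The mixing between $\theta_\alpha$ and the metric comes from $\hat R$. This is a $D_\alpha$ divergence to the order needed, and $\sqrt q\,D_\alpha J^\alpha$ equals $-\sqrt q\,\theta_\alpha J^\alpha$ up to a total derivative. Terms containing $\theta_\alpha$ are negligible in the near zone, where $\theta_\alpha=O(v^3)$. In the fourth term of Eq.~\eqref{eq:22}, the cross term between $V^{(1)}$ and $\delta V$ vanishes over the whole plane by Eq.~\eqref{eq:cross}. The part quadratic in $\delta V$ is $-\frac12r^2[\partial_r(\delta b_\alpha/r^2)]^2$, plus the same expression for $\delta c_\alpha$, and we have integrated it by parts. The remaining terms come from $F^2$.

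We first extremize the first two lines. Defining $Y_\alpha=\theta_\alpha+2\partial_\alpha\chi-\partial^\beta\hat h_{\alpha\beta}$, the equations for $\varphi$ and $b_\alpha$ in the far zone are
\begin{equation}
\frac2r\,\partial_r(r\partial_r\chi)+\partial^\alpha Y_\alpha=0\ ,\qquad
\partial_r\left(Y_\alpha-\frac{\partial_rb_\alpha}{r}\right)=\frac{\partial^\beta b_{\beta\alpha}}{r}\ ,
\label{eq:far}
\end{equation}
while in the near zone the $\varphi$ equation is $\nabla^2\chi=-s$. We look for a solution with $\theta_\alpha=0$. The equations for $\chi$ and $\hat h_{\alpha\beta}$ then read, in both zones,
\begin{equation}
\nabla^2(\varphi+\chi)=0\ ,\qquad \nabla^2\hat h_{\alpha\beta}=-4\hat s_{\alpha\beta}\ .
\end{equation}
They are solved by $\chi=-\varphi$ and
\begin{equation}
\hat h_{\alpha\beta}(z)=-\frac2\pi\int d^2\zeta\,\hat s_{\alpha\beta}(\zeta)\log\frac{|z-\zeta|}{r_0^{1/\kappa}}\ .
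\label{eq:h}
\end{equation}
The axisymmetric part of $\hat h_{\alpha\beta}$ is proportional to $Q_{\alpha\beta}\log(r/r_0)$, which is the familiar logarithmic field of a wiggly string \cite{Vilenkin}. The constant $r_0$ is the proper radius at which we normalize the coordinates $x^\alpha$, and at which we cut off the integral of $(\nabla\hat h)^2$.

Because $Q_{\alpha\beta}$ is conserved, $\hat h_{\alpha\beta}$ drops out of $Y_\alpha$, and $Y_\alpha=-2\partial_\alpha\varphi=\partial_rb_\alpha/r$. Together with Eq.~\eqref{eq:bc1}, this shows that $b_\alpha$ is a gradient, so the second of Eqs.~\eqref{eq:far} holds. The first becomes the wave equation for $\varphi$ on the cone. Introduce the operators
\begin{equation}
p=\sqrt{-\Box}\ ,\qquad \tilde p=\tfrac12e^{\gamma_E}p\ .
\end{equation}
We work at spacelike momentum, where $p>0$, and continue afterwards. The decaying solution is proportional to $K_0(pr)$, which behaves as $-\log(\tilde pr)$ at small $r$. Matching it to $\nabla^2\varphi=s$, and recalling that $\log r\simeq\kappa\log|z|$, we obtain
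\begin{equation}
\varphi_{\rm far}=-\frac{K_0(pr)\,Q_s}{2\pi\kappa}\ ,\qquad
\varphi_{\rm near}=\frac1{2\pi}\int d^2\zeta\,s(\zeta)\log|z-\zeta|+\frac{\log\tilde p\;Q_s}{2\pi\kappa}\ .
\label{eq:phi}
\end{equation}
At the extremum, the first two lines of Eq.~\eqref{eq:func} equal half of their source terms,
\begin{equation}
\int d^2z\,\big(-2\varphi_{\rm near}\,s+\hat h^{\alpha\beta}\hat s_{\alpha\beta}\big)\ .
\label{eq:even}
\end{equation}

We turn to the last line. The equation for $c_\alpha$ is $r\partial_r(r^{-1}\partial_rc_\beta)+\partial^\alpha c_{\alpha\beta}=0$, and the solution with the right behavior at both ends is
\begin{equation}
c_\beta=c^{(1)}_\beta+\frac{1-prK_1(pr)}{p^2}\,\partial^\alpha c^{(1)}_{\alpha\beta}\ .
\end{equation}
It has $c_{\alpha\beta}=prK_1(pr)\,c^{(1)}_{\alpha\beta}$ and $\partial_rc_\beta=rK_0(pr)\,\partial^\alpha c^{(1)}_{\alpha\beta}$. Using Eq.~\eqref{eq:bc1} and the Bessel integral in Eq.~\eqref{eq:bessel}, the region $r>R$ contributes $(4/\pi\kappa)\,Q_aK_0(pR)Q_a$. The region $r<R$ follows from Eq.~\eqref{eq:psi} after an integration by parts. The sum is
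\begin{equation}
-\frac4\pi\int d^2z\,d^2\zeta\,a(z)a(\zeta)\log\frac{|z-\zeta|}{R^{1/\kappa}}-\frac{4}{\pi\kappa}\,Q_a\log(\tilde pR)\,Q_a\ ,
\label{eq:odd}
\end{equation}
and the matching radius cancels, as it must.

Finally, we add Eqs.~\eqref{eq:even} and \eqref{eq:odd}. The three double integrals combine through the identity
\begin{equation}
s(z)s(\zeta)+4a(z)a(\zeta)+2\hat s_{\alpha\beta}(z)\hat s^{\alpha\beta}(\zeta)=2\rho_{\alpha\beta}(z)\rho^{\alpha\beta}(\zeta)=2\big|\eta^{\alpha\beta}f'_\alpha(z)f'_\beta(\zeta)\big|^2\ ,
\label{eq:id}
\end{equation}
and the nonlocal terms combine through Eq.~\eqref{eq:Q}. We arrive at
\begin{equation}
\boxed{\;\Lag_4=-\frac{1}{8\pi^2G}\int d^2z\,d^2\zeta\,\big|\eta^{\alpha\beta}f'_\alpha(z)f'_\beta(\zeta)\big|^2\log\frac{|z-\zeta|}{r_0^{1/\kappa}}-\frac G\kappa\,\bar\Op\,\log(\tilde pr_0)\,\Op\;}
\label{eq:L4}
\end{equation}
with $f_\alpha$ fixed by Eqs.~\eqref{eq:f} and \eqref{eq:falpha}. The integral converges, because $|f_\alpha'|^2$ is $O(|z-z_i|^{2\mu_i-2})$ at the strings and $O(|z|^{-2-2\kappa})$ at infinity. Equations \eqref{eq:L2} and \eqref{eq:L4} give the complete action through $O(v^4)$, for any number of strings and any tensions with $\kappa>0$.

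\subsection{The interaction between two strings}

For a binary there is a single field $u=w(z_2)-w(z_1)$, whose modulus is the proper distance between the strings in the static geometry. Integrating Eq.~\eqref{eq:static} gives $|u|=\mathcal N|z_1-z_2|^\kappa$. The constant $\mathcal N$ and the reduced tension are
\begin{equation}
\mathcal N=\frac{\Gamma(1-\mu_1)\Gamma(1-\mu_2)}{\Gamma(\kappa)}\ ,\qquad
\Tr=\frac{\sin\pi\mu_1\,\sin\pi\mu_2}{4\pi G\,\sin\pi\mu}\ .
\end{equation}
The polynomial $\Pi$ is now a constant, so $f'_\alpha=\partial_\alpha\bar u\;n(z)$, where $\int d^2z\,|n|^2=4\pi G\Tr$. The integral in Eq.~\eqref{eq:L4} reduces to the mean of $\log|z-\zeta|$ with weight $|n(z)n(\zeta)|^2$. In Appendix \ref{app:int} we find that this mean is $\log|z_1-z_2|+\Lambda$, with
\begin{equation}
\Lambda=\frac14\Big[\Psi(\mu_1)+\Psi(\mu_2)-3\Psi(\kappa)-2\gamma_E\Big]\ ,\qquad
\Psi(x)=\frac{d}{dx}\log\frac{\Gamma(x)}{\Gamma(1-x)}\ .
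\label{eq:Lambda}
\end{equation}
The Lagrangian of the binary is therefore
\begin{align}
\Lag={}&\frac\Tr2\left(|\partial_tu|^2-|\partial_\sigma u|^2\right)-2G\Tr^2\,|\partial_+u|^2|\partial_-u|^2\left[\frac1\kappa\log\frac{|u|}{\mathcal Nr_0}+\Lambda\right]\nonumber\\
&-\frac{G\Tr^2}{\kappa}\,(\partial_+u\,\partial_-\bar u)\,\log(\tilde pr_0)\,(\partial_+\bar u\,\partial_-u)+O(v^6)\ .
\label{eq:binary}
\end{align}
The only dependence on the separation is through $\log|u|$. It produces an attractive force, which is present only when both left- and right-movers are excited.

We can test this result in three ways. First, rescale $z$ to a coordinate $Z$ in which the static metric is $\prod_i(|Z-Z_i|/r_{\rm IR})^{-2\mu_i}|dZ|^2$, and let $X=Z_2-Z_1$. The kinetic term becomes
\begin{equation}
\Lag_2=\frac{T_1T_2}{2(T_1+T_2)}\,
\frac{\Gamma(1-\mu_1)\Gamma(1-\mu_2)\Gamma(1+\mu)}{\Gamma(1+\mu_1)\Gamma(1+\mu_2)\Gamma(1-\mu)}
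\left(\frac{|X|}{r_{\rm IR}}\right)^{-2\mu}\left(|\partial_tX|^2-|\partial_\sigma X|^2\right)\ .
\end{equation}
The ratio of Gamma functions is $1-2\zeta(3)\mu_1\mu_2\mu+\cdots$, so the term linear in $G$ is precisely Eq.~\eqref{eq:CLT}. The potential of \cite{CLT} is thus the first term in the expansion of a locally flat metric on configuration space.

Second, we expand the quartic terms. Writing $T=T_1+T_2$ and $\nu=T_1T_2/T^2$, we have $\Tr=\nu T+O(G^2)$, $\mathcal N=1+O(G^2)$, and
\begin{equation}
4\Lambda=\frac3\mu-\frac1{\mu_1}-\frac1{\mu_2}+O(G^2)\ ,\qquad -2G\Tr^2\Lambda=\frac18\,\nu T(1-3\nu)+O(G^2)\ .
\label{eq:NG}
\end{equation}
The poles of $\Lambda$ reproduce the quartic term of the two flat-space Nambu-Goto actions. In Appendix \ref{app:check} we compute the next order from one-graviton exchange in harmonic gauge. It agrees with Eq.~\eqref{eq:binary}, including the nonlocal term and the absence of any additional constant.

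Third, for motion independent of $\sigma$ we should recover $2+1$ gravity to all orders in $G$. The total mass $\mathcal M$ of two particles with relative rapidity $\xi$ obeys \cite{DJH}
\begin{equation}
\cos4\pi G\mathcal M=\cos\pi\mu_1\cos\pi\mu_2-\sin\pi\mu_1\sin\pi\mu_2\cosh\xi\ .
\end{equation}
At small $\xi$ this gives $\mathcal M=T+E$ with $E=\frac12\Tr\xi^2$, confirming the value of $\Tr$. The logarithmic potential in Eq.~\eqref{eq:binary} deflects $u$ by an angle $4\pi GE/\kappa$. The coordinate $z_2-z_1\propto u^{1/\kappa}$ therefore sweeps out an angle $(\pi/\kappa)(1+4GE/\kappa)$. This is the expansion to first order in $E$ of the exact value $\pi/(1-4G\mathcal M)$ found in \cite{BCV}.

\subsection{The radiated energy}

For a mode of frequency $\omega$ and wavenumber $k$, the Feynman prescription is $p^2=k^2-\omega^2-i0$. The operator $\log\tilde p$ then has imaginary part $-\pi/2$ when $\omega^2>k^2$. The mean number of emitted gravitons is $2\,{\rm Im}\,S$, and weighting each mode by $|\omega|$ gives the radiated energy,
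\begin{equation}
\boxed{\;E_{\rm rad}=\frac{\pi G}{1-4G\sum_iT_i}\int_{\omega^2>k^2}\frac{d\omega\,dk}{(2\pi)^2}\,|\omega|\,\big|\Op(\omega,k)\big|^2\;}
\label{eq:energy}
\end{equation}
where $\Op(\omega,k)=\int dt\,d\sigma\,e^{i\omega t-ik\sigma}\,\Op$. This is the leading term in $v$, and it is exact in the tensions. The emission is symmetric about the axis of the strings, with its two polarizations carried by $\varphi$ and $c_\alpha$. Strong gravity enters through the reduced tensions $\Tr_j$, through the coordinates $u_j$, and through the factor $1/\kappa$, which reflects the narrower space into which the waves spread.

There is no radiation if all the wiggles travel in one direction, since then $\Op=0$. There is also none from straight strings in uniform motion, for which $\Op$ is constant. Both statements agree with the known exact solutions \cite{Garfinkle,Letelier}.

The normalization can be checked against linearized theory. For planar waves on one string, Eq.~(14) of \cite{SO} reads $dE/d\Omega=(GT^2/16\pi^2)\int_0^\infty d\omega\,\omega^2|A|^2|B|^2$. At small amplitude, $A$ and $B$ are the Fourier transforms of $\partial_\pm u$, so that $|\Op(\omega,k)|=\frac12T|A||B|$. Using $\omega^2d\omega\,d\Omega=2\pi\omega\,d\omega\,dk$, we recover Eq.~\eqref{eq:energy} with $\kappa=1$ and $\Tr=T$.

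In \cite{CLT}, the leading radiation was attributed to the coupling of a traceless transverse quadrupole to $-R_{0a0b}+R_{1a1b}$. That coupling does not radiate. The vacuum equations imply $-R_{0a0b}+R_{1a1b}=-R_{2323}\,\delta_{ab}$, which has no traceless part. The leading source is the monopole $\Op$.

\section{The Running Couplings and the Evolution of a Binary}
\label{sec:rg}

\subsection{Classical RG flow}

Every integral in Section \ref{sec:eft} converges at the strings, so no counterterm is needed there through $O(v^4)$. In particular, the tension, defined by the deficit angle, does not run. This agrees with the perturbative results of \cite{BD,CB,CS}. It disagrees with \cite{CLT}, where a running tension and a curvature of order $G^2T^2/r^2$ were found for a static straight string. The exact solution in Eq.~\eqref{eq:static} is flat away from the strings and has no such term.

A classical RG flow does arise between the scales $\ell$ and $\ell/v$. We introduce a factorization scale $\mu_R$ and write Eq.~\eqref{eq:L4} as
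\begin{equation}
\Lag_4=\Lag_4^{\rm loc}(\mu_R)-\frac G\kappa\,\bar\Op\log\left(\frac{\tilde p}{\mu_R}\right)\Op+\frac G\kappa\log(\mu_Rr_0)\,\Theta_+\Theta_-\ .
\end{equation}
Here $\Lag_4^{\rm loc}$ is the first term of Eq.~\eqref{eq:L4} with $r_0$ replaced by $1/\mu_R$, and it is the local interaction generated by potential gravitons. From Eqs.~\eqref{eq:Q} and \eqref{eq:id},
\begin{equation}
\mu_R\frac{d\Lag_4^{\rm loc}}{d\mu_R}=-\frac{G}{1-4G\sum_iT_i}\left(|\Op|^2+\Theta_+\Theta_-\right)\ .
\end{equation}
The full action depends on $r_0$ only through $\Theta_+\Theta_-$, which is the $T\bar T$ operator of the free theory \cite{TT}. This dependence is a matter of coordinates. By Eq.~\eqref{eq:h}, changing $r_0$ shifts $\hat h_{\alpha\beta}$ by a multiple of the conserved, traceless tensor $Q_{\alpha\beta}$, and such a shift is removed by relabeling $x^\alpha$.

\subsection{Expansion of a bound orbit}

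As an application, we follow a bound binary at leading order in the method of averaging. This step assumes that the action can be applied to long wave trains over many oscillations. We take $T_1=T_2=T_s$, so that symmetry forbids any secular transfer of energy to a common bending of the pair. Then $\Tr=\tan(4\pi GT_s)/8\pi G$ and $\kappa=1-8GT_s$.

Consider a slowly varying separation $U(t)$ with a helical standing wave on top of it,
\begin{equation}
u=U(t)+\frac\epsilon\omega\,e^{i\omega\sigma}\cos\omega t\ ,\qquad \epsilon\ll\omega|U|\ll1\ .
\end{equation}
The wave has $|\partial_\pm u|=\epsilon$. Averaging Eq.~\eqref{eq:binary} over it, we obtain
\begin{equation}
\langle\Lag\rangle=\frac\Tr2|\dot U|^2-\frac{2G\Tr^2\epsilon^4}{\kappa}\log|U|+\cdots\ ,
\end{equation}
where the omitted terms are independent of $U$ or of higher order. Circular orbits have a speed $|\dot U|=\epsilon^2\sqrt{2G\Tr/\kappa}$, whatever their radius.

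The same wave has $\Op=-\Tr\epsilon^2e^{-2i\omega t}$, so by Eq.~\eqref{eq:energy} it radiates a power $2\pi G\Tr^2\omega\epsilon^4/\kappa$ per unit length. Its energy per unit length is $\frac12\Tr\epsilon^2$. Energy balance then makes $\epsilon^{-2}$ grow linearly in time, as is known for a single string in linearized gravity \cite{SO}. The damping rate is smaller than the orbital frequency by a factor of order $\omega|U|$, so the orbit stays circular. Since the averaged force is central, $|U||\dot U|$ is conserved, and we find
\begin{equation}
\frac{|U(t)|}{|U(0)|}=\frac{\epsilon^2(0)}{\epsilon^2(t)}=1+\frac{\tan(4\pi GT_s)}{2(1-8GT_s)}\,\epsilon^2(0)\,\omega t\ .
\end{equation}
This holds while $\omega|U|\ll1$. The radiation removes the wiggles that supply the attraction, and the strings spiral outward.

\section{Conclusion}

Slowly moving strings need not gravitate weakly, and we have shown that their EFT can be constructed without that assumption. At second order in derivatives, $N$ strings are described by $N-1$ free complex fields. At fourth order, the interaction is given by Eq.~\eqref{eq:L4}, which for two strings reduces to Gamma functions and their derivatives. From it we obtained the leading radiated energy and the running of the quartic couplings, both exact in $GT_i$. The binary action agrees with one-graviton exchange at weak coupling and with $2+1$ gravity for rigid strings.

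Our derivation is a matched asymptotic expansion of the kind used in post-Newtonian theory, and we have not addressed its convergence. It applies to nearly parallel thin strings whose wiggles are long compared with their separation, and it does not cover loops, cusps or reconnection. For the small tensions allowed by observation, the terms of higher order in $GT_i$ are numerically tiny.

The power counting of Section \ref{sec:count} indicates what comes next. After the $v^6$ terms, dipole radiation should enter at order $v^{4+2/\kappa}$, a noninteger power set by the total tension. Computing it would show how the common bending mode of weakly coupled strings turns into a gravitational wave as the tension grows.

\appendix

\section{Integrals used in the text}
\label{app:int}

We first derive Eq.~\eqref{eq:area}, which is a diagonal form of the invariant Hermitian form reviewed in \cite{Looijenga}. Let $W$ obey Eq.~\eqref{eq:mono}, and define the jumps $\delta_j=W^+(z_j)-W^-(z_j)$. The two banks meet at $z_1$, so $\delta_1=0$ and $W(z_1)=C_1$. The point $z_{j+1}$ lies on two arcs, and therefore
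\begin{equation}
\delta_{j+1}=(1-e^{-2\pi iM_j})\,u_j=(1-e^{-2\pi iM_{j+1}})\,(u_j+C_j-C_{j+1})\ ,
\end{equation}
where $u_j$ stands for $u_j[W]$. Solving these relations gives
\begin{equation}
\delta_{j+1}=2i\sin(\pi M_j)\,e^{-i\pi M_j}u_j\ ,\qquad
C_{j+1}-C_j=\frac{\sin\pi\mu_{j+1}}{\sin\pi M_{j+1}}\,e^{-i\pi M_j}u_j\ .
\label{eq:C}
\end{equation}
Together with $C_N=0$, these fix all the $C_j$ and $W^\pm(z_j)$ in terms of the $u_j$.

Now take $W=\bar f$, for which $\delta_{N+1}=0$. Stokes' theorem on the cut plane gives $-2i\int d^2z\,|f'|^2=\oint\bar W\,dW$. The circles around the $z_i$ and at infinity do not contribute. The form $(\bar W-\bar C_j)\,dW$ is the same on both banks of arc $j$, and cancels between them. What remains is
\begin{equation}
-2i\int d^2z\,|f'|^2=\sum_{j=1}^N\bar C_j\,(\delta_{j+1}-\delta_j)=-\sum_{j=1}^{N-1}(\bar C_{j+1}-\bar C_j)\,\delta_{j+1}\ .
\end{equation}
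Inserting Eq.~\eqref{eq:C} yields Eq.~\eqref{eq:area}.

To compute $\Lambda$, we place the two strings at $0$ and $1$ and use the complex Selberg integral \cite{DF}. With $l(x)=\Gamma(x)/\Gamma(1-x)$, it states that
\begin{align}
I(y)&=\int d^2z\,d^2\zeta\,|z\zeta|^{2\mu_1-2}\,|(1-z)(1-\zeta)|^{2\mu_2-2}\,|z-\zeta|^{4y}\nonumber\\
&=2\pi^2\,\frac{l(2y)}{l(y)}\,l(\mu_1)\,l(\mu_1+y)\,l(\mu_2)\,l(\mu_2+y)\,l(\kappa-y)\,l(\kappa-2y)\ .
\end{align}
The integral converges in a neighborhood of $y=0$, and $4\Lambda=d\log I/dy$ at that point. Since $\log l(y)=-\log y-2\gamma_Ey+O(y^3)$, we obtain Eq.~\eqref{eq:Lambda}.

Finally, the identity $\frac{d}{dx}(xK_0K_1)=-x(K_0^2+K_1^2)$ gives
\begin{equation}
\int_R^\infty dr\,p^2r\left[K_0^2(pr)+K_1^2(pr)\right]=pR\,K_0(pR)K_1(pR)\simeq K_0(pR)\qquad(pR\ll1)\ .
\label{eq:bessel}
\end{equation}

\section{Comparison with one-graviton exchange}
\label{app:check}

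Here we check Eq.~\eqref{eq:binary} at first order in $G$ by a calculation in flat space. In this appendix a prime labels a second worldsheet point. For a string with transverse position $X_i^a$, let $m_{\alpha\beta}=\partial_\alpha X_i^a\partial_\beta X_i^a$ and $M^{ab}=\partial_\alpha X_i^a\partial^\alpha X_i^b$, so that $\gamma_{\alpha\beta}=\eta_{\alpha\beta}+m_{\alpha\beta}$. In static coordinates, the harmonic-gauge exchange action \cite{BD} is
\begin{equation}
S^{(1)}=-2G\sum_{i,j}T_iT_j\int d^2x\,d^2x'\;n_{ij}\,K_0(pd)\,\delta^2(x-x')\ ,
\end{equation}
where $d=|X_i-X_j'|$, the operator $p$ acts on the delta function, and
\begin{equation}
n_{ij}=\sqrt{\gamma\gamma'}\,\gamma^{\alpha\beta}\Delta^a_\alpha\Delta^b_\beta\,[(1+M')^{-1}]_{ab}\ ,\qquad \Delta^a_\alpha=\partial_\alpha X_i^a-(\partial_\alpha X_j^a)'\ .
\end{equation}
To the order we need,
\begin{equation}
-K_0(pd)=\log d+\tfrac14p^2d^2(\log d-1)+\left(1+\tfrac14p^2d^2\right)\log\tilde p\ .
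\label{eq:K0}
\end{equation}
We set $X_1=-(T_2/T)X$ and $X_2=(T_1/T)X$, and from now on build $m$ and $M$ from $X$. The flat-space Lagrangian is
\begin{equation}
\Lag^{(0)}=\nu T\left[-\tfrac12\tr m+\tfrac18(1-3\nu)J\right]\ ,\qquad J=2\tr m^2-(\tr m)^2=|\partial_+X|^2|\partial_-X|^2\ .
\end{equation}
We may use its equations of motion in $S^{(1)}$.

The first two terms of Eq.~\eqref{eq:K0} are local. They contribute only for $i\neq j$, since $n_{ii}$ vanishes quadratically at coincident points. The first gives
\begin{equation}
4G\nu T^2\log|X|\left[\tr m-\tfrac12(1-2\nu)J\right]\ .
\end{equation}
Treating $X$ as complex and varying $\Lag^{(0)}$ with $\delta X=X(\log X-1)$ shows that $\log|X|\tr m$ is equivalent to $\frac12(1-3\nu)J\log|X|$. This contribution therefore equals $-2G(\nu T)^2J\log|X|$.

The second term has the form $\partial\cdot\partial'H$ at $x'=x$, where $H$ is a function of $(T_2X+T_1X')/T$ and of the same combination of first derivatives. For $\Box X=0$ this is $\nu\,\Box H$, a total derivative.

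In the last term of Eq.~\eqref{eq:K0}, contributions linear in the displacement at either point vanish because $\sum_iT_iX_i=0$. Those independent of the displacement at one point are proportional to $\sum_iT_i\sqrt{-\gamma}\,\gamma^{\alpha\beta}\partial_\alpha X_i\cdot\partial_\beta X_i$, which is a total derivative on shell. The rest are quadratic at both points, and give $2G(\nu T)^2\log\tilde p$ acting between the two factors in
\begin{equation}
\tr m\tr m'-\tr mm'-\tr MM'+\frac{p^2}4\left[|X|^2\tr m'+\tr m\,|X'|^2+4(X^a\partial_\alpha X^b)(X^a\partial^\alpha X^b)'\right]\ .
\end{equation}
On shell, $p^2(X^aX^b)=-2M^{ab}$ and the current $\epsilon_{ab}X^a\partial_\alpha X^b$ is conserved. The expression then reduces to $-\tr mm'-2jj'$, where $j=\epsilon_{ab}\partial_tX^a\partial_\sigma X^b$.

The trace of $m$ combines with $j$ into $\Op=-\nu T(\tr m+2ij)$. The traceless part of $m$ is chiral, so $p^2$ vanishes on it, and the infrared cutoff replaces $\log\tilde p$ by $-\log r_0$. This part contributes $G(\nu T)^2J\log r_0$. Adding everything, we find
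\begin{equation}
\Lag^{(1)}=-2G(\nu T)^2\,J\log\frac{|X|}{r_0}-G\,\bar\Op\log(\tilde pr_0)\,\Op\ .
\end{equation}
By Eq.~\eqref{eq:NG}, $\Lag^{(0)}+\Lag^{(1)}$ is exactly the expansion of Eq.~\eqref{eq:binary} through first order in $G$.

\end{document}
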